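\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\ex}{ex}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}

\title{\bf\Large The Order of Magnitude of Tur\'an Densities of Hypergraph Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-graph with three edges that is not $r$-partite, and let $m\le m'$ be the two smallest of the three distances $|E\setminus E'|$ between its edges. We prove that $\pi(F)=\Theta_m(r^{-2m})$ as soon as $m'$ exceeds a constant depending only on $m$. For each $m$, this determines the Tur\'an density up to a constant factor for all but finitely many shapes of $F$, and lowers the bound of Chen, Liu, Yang and Zhu by a factor of order at least $r^m$. We also give bounds for the remaining shapes. In particular, their bound $i/r$ for suspended expanded triangles can be replaced by $2(6i^2/r)^i$, and the exponent is sharp for $i=2$.
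\end{abstract}

\section{Introduction}

Throughout, $r\ge2$, and an \emph{$r$-graph} is a set of $r$-element sets, called edges. We write $[q]\coloneqq\{1,\dots,q\}$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$, and the \emph{Tur\'an density} of $F$ is
\[
\pi(F)\coloneqq\lim_{n\to\infty}\ex(n,F)/\tbinom nr .
\]
Keevash's survey \cite{Keevash} gives general background.

An $r$-graph with two edges has Tur\'an density zero, so the first nontrivial case is that of three edges. Sidorenko showed that the density is then at most $1/2$. Frankl \cite{Frankl} proved that expanded triangles attain this value, and Hou, Liu, Zhang, Zhao and Zhu \cite{HLZZZ} proved that no other three-edge hypergraph does. Less is known about the decay of the density as $r$ grows. For the $r$-graph $H_3^r$ with three edges on $r+1$ vertices, the order $1/r$ was established only recently, by Pikhurko, Yang and Zhu and independently by Pickhardt; see \cite{PYZ}. For the generalized triangle, the order $r^{-2}$ follows from the classical reduction to partial Steiner systems; see \cite{FF89}.

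Chen, Liu, Yang and Zhu \cite{CLYZ} gave a general upper bound, using the entropy method of Chao and Yu \cite{CY}. For $a\ge1$ and $b\ge c$, let $T^r_{a,b,c,d}$ be the three-edge $r$-graph whose pairwise intersections have sizes $b$, $c$ and $a+d$ and whose triple intersection has size $d$. Let $\Psi$ be the largest size of a family of $b$-subsets of $[r]$ in which no two distinct members have intersection size between $d$ and $b-c+d$. Then \cite[Theorem~1.1]{CLYZ} states that
\begin{equation}\label{eq:CLYZ}
\pi(T^r_{a,b,c,d})\le \Psi/\tbinom rb,
\qquad\text{and in particular}\qquad
\pi(T^r_{i,r-i,r-i,r-2i})\le i/r .
\end{equation}

In this paper we find the true order of magnitude for most of these hypergraphs when two of the edges are close. It is convenient to use symmetric parameters. Label the edges of $F$ so that $|E_1\cap E_2|\ge|E_1\cap E_3|\ge|E_2\cap E_3|$, put $d\coloneqq|E_1\cap E_2\cap E_3|$, and let
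\[
x\coloneqq|E_1\cap E_2|-d,\qquad y\coloneqq|E_1\cap E_3|-d,\qquad z\coloneqq|E_2\cap E_3|-d,\qquad t\coloneqq d+x+y+z-r .
\]
If $t\le0$, then $F$ is $r$-partite and $\pi(F)=0$; see \cite[Lemma~4.1]{CLYZ}. If $t\ge1$, we call $F$ a \emph{triangle} of \emph{shape} $(x,y,z,t)$. The two smallest distances between its edges are
\[
m\coloneqq|E_1\setminus E_2|=y+z-t
\qquad\text{and}\qquad
m'\coloneqq|E_1\setminus E_3|=x+z-t .
\]
Since $d+x+y\le r$, we have $1\le t\le z\le y\le m$ and $m'-m\le x\le m'$. For $T^r_{a,b,c,d}$ we have $t=a+b+c-d-r$, and $m,m'$ are the two smallest of $r-b$, $r-c$ and $r-a-d$.

\subsection{The order of magnitude}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $m\ge1$ there is a constant $C_m$ such that every triangle $F$ with smallest distance $m$ and with $m'\ge m^32^{m+3}$ satisfies
\[
\tfrac12(2r^2)^{-m}\le\pi(F)\le C_m\,r^{-2m}.
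\]
The lower bound holds without the assumption on $m'$.
\end{theorem}

For each $m$, the assumption excludes only finitely many shapes. The lower bound comes from blow-ups of the constant-weight codes of Graham and Sloane \cite{GS}. The main work is to show that these are optimal up to a constant factor.

The bound \eqref{eq:CLYZ} is never smaller than $(2r)^{-m}$. This is clear if $m=r-b$. Otherwise $m=r-a-d\ge b-d$, and Lemma~\ref{lem:checksum} below gives $\Psi\ge(2r)^{-(b-d)}\binom rb$. Theorem~\ref{thm:main} therefore gains a factor of order at least $r^m$. For instance, for fixed $k$, the first inequality in \eqref{eq:CLYZ} and the Erd\H{o}s--Ko--Rado theorem give $\pi(T^r_{r-k,k,k,0})\le k/r$, whereas
\[
\pi(T^r_{r-k,k,k,0})=\Theta_k(r^{-2k}).
\]

When $t=1$, a much shorter argument gives an explicit bound.

\begin{theorem}\label{thm:t1}
Let $F$ be a triangle with $t=1$, and let $j\ge1$ satisfy $j\le y$ and $2j\le x$. Then
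\[
\pi(F)\le2\binom{\lfloor r/2\rfloor}{j}^{-2}.
\]
In particular, if $z=1$ and $m'\ge2m$, then $\pi(F)=\Theta_m(r^{-2m})$.
\end{theorem}

The triangles with $z=1$ and $d=0$ are the tents of Chao and Yu. For those, an upper bound of the same order can also be extracted from the ratio inequalities in \cite{CY}. Theorems~\ref{thm:main} and~\ref{thm:t1} allow the three edges to share all but a bounded number of vertices, and Theorem~\ref{thm:main} allows every $y$, $z$ and $t$.

\subsection{The remaining shapes}

The next result applies to every triangle.

\begin{theorem}\label{thm:all}
Every triangle $F$ satisfies
\[
\tfrac12\bigl(18r^{3/2}\log_2r\bigr)^{-m'}\le\pi(F)\le2\left(\frac{6m^2}{r}\right)^{m}.
\]
\end{theorem}

The lower bound shows that some assumption on $m'$ is needed in Theorem~\ref{thm:main}, since the conclusion fails whenever $m'<4m/3$.

The suspended expanded triangle $T^r_{i,r-i,r-i,r-2i}$ has shape $(i,i,i,i)$ and $m=m'=i$. For fixed $i$, its density thus lies between $r^{-3i/2-o(1)}$ and $O_i(r^{-i})$. For this family, an upper bound of order $r^{-i}$ also follows by averaging from the sunflower bounds of Frankl and F\"uredi \cite{FF87}. Balogh, Chen and Li \cite{BCL} use a similar reduction in the hypercube. We show that the exponent is correct in the first case beyond $H_3^r$.

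\begin{theorem}\label{thm:two}
As $r\to\infty$, we have $\pi(T^r_{2,r-2,r-2,r-4})=r^{-2+o(1)}$.
\end{theorem}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:proofs} proves the upper bounds, and Section~\ref{sec:constructions} gives the constructions. The last section describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $F\to H$ if some map $V(F)\to V(H)$ sends every edge of $F$ onto an edge of $H$, and call $H$ \emph{$F$-hom-free} otherwise. Let $H$ be a nonempty $r$-graph on a set $V$ of $n$ vertices. Let $f\colon V^r\to\{0,1\}$ be the indicator of its ordered edges, and let $\mu$ denote the uniform probability measure on any power of $V$. Put $\beta=\beta(H)\coloneqq\EE_\mu f=r!|H|/n^r$. It is a standard consequence of supersaturation (see \cite[Section~2]{Keevash} or \cite[Section~1.3]{CY}) that
\begin{equation}\label{eq:hom}
\pi(F)=\sup\{\beta(H):H\text{ is }F\text{-hom-free}\}.
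\end{equation}

A tuple of vertices is a \emph{face} if its entries are distinct and lie in a common edge. For a tuple $K$ and a set $I$ of positions, $K_I$ is the subtuple on $I$, and $K_{-I}$ is the subtuple on the other positions.

\begin{lemma}\label{lem:embed}
Let $F$ be a triangle of shape $(x,y,z,t)$.
\begin{enumerate}
\item[(i)] Let $D,X,Y,Z$ be tuples of total length $r+t$, where $X,Y,Z$ have lengths at most $x,y,z$, respectively. If $(D,X,Y)$, $(D,X,Z)$ and $(D,Y,Z)$ are faces of $H$, then $F\to H$.
\item[(ii)] If $F\to H$, then $H$ has edges $A_1,A_2,A_3$ with $|A_1\setminus A_2|\le m$ and $|A_1\setminus A_3|\le m'$, and a set $W$ of $r+t$ vertices each of which lies in at least two of these edges (counted by index).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), moving an entry from $D$ to $X$, $Y$ or $Z$ preserves the hypothesis on faces. So we may assume that the four lengths are $d,x,y,z$. Map the vertices of $F$ of degree at least two to these tuples, and use the vertices of degree one to complete each face to an edge.

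For (ii), let $A_i$ be the image of $E_i$, and let $W$ be the image of the $r+t$ vertices of degree at least two. Any two of these vertices lie in a common edge of $F$, so their images are distinct.
\end{proof}

For $I\subseteq[r]$ and $K\in V^r$, let $w_I(K)$ be the average of $f$ over all tuples that agree with $K$ outside $I$. Thus $w_I(K)$ depends only on $K_{-I}$. If $K$ is an ordered edge, then $w_\emptyset(K)=1$ and $0<w_I(K)\le1$.

\begin{lemma}\label{lem:ratios}
Let $K$ be a uniformly random ordered edge, write $w_I=w_I(K)$, and let $I,J\subseteq[r]$ and $\theta>0$. Then
\[
\PP(w_I\le\theta)\le\frac\theta\beta,\qquad
\EE\,\frac{w_{I\cup J}}{w_I}\le1,\qquad
\EE\,\frac{w_Iw_J}{w_{I\cap J}\,w_{I\cup J}}\le1 .
\]
\end{lemma}

\begin{proof}
If $g$ does not depend on the coordinates in $I$, then $\EE\,g(K)=\beta^{-1}\EE_\mu[fg]=\beta^{-1}\EE_\mu[w_Ig]$. This gives the first two inequalities. Applied with $I\cap J$ in place of $I$, it bounds the last expectation by $\beta^{-1}\EE_\mu[w_Iw_J/w_{I\cup J}]$, where $0/0=0$. Under $\mu$, given the coordinates outside $I\cup J$, the functions $w_I$ and $w_J$ are independent and both have mean $w_{I\cup J}$. So the bound equals $\beta^{-1}\EE_\mu w_{I\cup J}=1$.
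\end{proof}

A \emph{resample} of $K$ on $S\subseteq[r]$ is a uniformly random ordered edge $K'$ that agrees with $K$ outside $S$. If $K$ is uniformly random, then $K$ and $K'$ are independent and identically distributed given $K_{-S}$. If $J\subseteq S$ and $K''$ is an ordered edge that agrees with $K$ outside $S$, then
\begin{equation}\label{eq:resample}
\PP(K'_J=K''_J\mid K)=n^{-|J|}\,\frac{w_{S\setminus J}(K'')}{w_S(K'')}.
\end{equation}

We also use two standard facts. A \emph{transversal} of a family of sets is a set meeting every member.

\begin{lemma}\label{lem:transversal}
A family of sets of size at most $k$ has at most $k^u$ inclusion-minimal transversals of size $u$.
\end{lemma}

\begin{proof}
Order the family, and build a minimal transversal $U$ one element at a time. Until $U$ is complete, the part built so far misses some member. Add an element of $U$ from the first such member. There are at most $k$ choices at each step.
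\end{proof}

\begin{lemma}[Graham--Sloane \cite{GS}]\label{lem:checksum}
Let $|\Omega|\ge k\ge1$. The finite multisets of elements of $\Omega$ can be coloured with at most $(2|\Omega|)^k$ colours so that two multisets of the same size and colour are equal whenever each has at most $k$ elements outside the other.
\end{lemma}

\begin{proof}
Embed $\Omega$ in $\mathbb F_p$ for a prime $p$ with $|\Omega|<p\le2|\Omega|$, and colour a multiset by its first $k$ power sums. After cancelling common elements, we have two multisets of the same size, at most $k$, with the same first $k$ power sums. Since $p>k$, Newton's identities show that they are the roots of the same polynomial.
\end{proof}

We call this colouring a \emph{$k$-checksum}.

\section{Proofs}\label{sec:proofs}

This section proves the three upper bounds. In each subsection, $H$ is a nonempty $F$-hom-free $r$-graph. By \eqref{eq:hom}, it suffices to bound $\beta$.

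The first two proofs share one idea. We resample some entries of a random edge, keep both the old and the new entries, and forget other entries to pay for the resampling. The resulting tuple is about as spread out as an edge, but the positions of the old and new entries can be recovered from it. Permuting the coordinates then gives many nearly disjoint sets of tuples. This last step is a counting form of the mixture bound of Chao and Yu \cite{CY}.

\subsection{Proof of Theorem~\ref{thm:t1}}

Let $S,T\subseteq[r]$ be disjoint $j$-sets. Call $Q\in V^r$ \emph{$(S,T)$-split} if there is a $j$-tuple $B$ such that both $(Q_{-S},B)$ and $(Q_{-T},B)$ are ordered edges.

We first show that the $(S,T)$-split tuples have measure at least $\beta/2$. Let $K$ be a random ordered edge and let $K'$ be a resample on $S$. Let $Q$ be obtained from $K$ by replacing $K_T$ with $K'_S$. Then $Q$ is $(S,T)$-split, with $B=K_T$. By symmetry, the event $w_T(K)\le w_S(K)$ has probability at least $1/2$. By \eqref{eq:resample}, the probability that this event holds and $Q$ takes a given value $Q^0$ is at most
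\[
\sum_{K}\frac1{\beta n^r}\cdot\frac1{n^jw_T(K)}\le\frac1{\beta n^r},
\]
where the sum is over the ordered edges $K$ with $K_{-T}=Q^0_{-T}$. So there are at least $\beta n^r/2$ split tuples.

Now fix two disjoint sets of $\lfloor r/2\rfloor$ positions. Let $S$ range over the $j$-subsets of the first and $T$ over those of the second. We claim that no tuple $Q$ is split for two different pairs $(S,T)$ and $(S',T')$. Suppose otherwise. By symmetry we may assume that $T\ne T'$.

Let $B$ witness that $Q$ is $(S,T)$-split, and put $D_0\coloneqq(Q_{-(S\cup T)},B)$. Both $(D_0,Q_S)$ and $(D_0,Q_T)$ are ordered edges. The face $Q_{-T'}$ contains $Q_S$, some entry $v$ of $Q_T$, and all but at most $2j$ entries of $D_0$. Let $X$ consist of the omitted entries of $D_0$, and let $D$ consist of the others. Lemma~\ref{lem:embed}(i), with $Y=Q_S$ and $Z=(v)$, gives $F\to H$. This contradiction proves the claim.

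It follows that $\binom{\lfloor r/2\rfloor}{j}^2\beta/2\le1$. If $z=1$, then $m=y$ and $m'=x$, so the last assertion follows by taking $j=m$ and using the lower bound in Theorem~\ref{thm:main}. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

For a general shape, the positions of the old and new entries need not be recoverable. We will recover only a part of them, called a core. We then need to resample on sets for which every possible core is cheap, and to use several such sets at once. Put
\[
L\coloneqq m^22^m+m,\qquad M\coloneqq2m,\qquad G\coloneqq L+(M+1)m,\qquad \Gamma\coloneqq2^{2L+5}.
\]
Since $2mG+m\le m^32^{m+3}$ and $x\ge m'-m$, the upper bound follows from the next proposition.

\begin{proposition}\label{prop:main}
If $x\ge2mG$, then $\beta\le C_mr^{-2m}$.
\end{proposition}

Let $K$ be an ordered edge, and write $w_I=w_I(K)$. An $L$-set $T\subseteq[r]$ is \emph{regular} for $K$ if
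\[
w_T\le\Gamma w_I\qquad\text{and}\qquad w_Iw_J\le\Gamma w_{I\cap J}w_{I\cup J}\qquad\text{for all }I,J\subseteq T.
\]
An $m$-set $S\subseteq[r]$ is \emph{$\kappa$-spread} for $K$ if
\[
w_{S\setminus J}\le\Gamma^m\kappa^{|J|}w_S\qquad\text{for all }J\subseteq S.
\]
By \eqref{eq:resample}, this is a pointwise version of the spread condition used for sunflowers in \cite{ALWZ}.

\begin{lemma}\label{lem:spread}
If $T$ is regular for $K$ and $w_T\ge\Gamma\kappa^{-m}$, then $T$ contains an $m$-set that is $\kappa$-spread for $K$.
\end{lemma}

\begin{proof}
Put $\psi(I)\coloneqq\kappa^{|I|}w_I$, and call a nonempty set $I\subseteq T$ \emph{light} if $\psi(I)\ge1$. By regularity, every $m$-subset of $T$ is light, and so contains a minimal light set.

For some $b\in[m]$, at least a $1/m$ fraction of the $m$-subsets of $T$ contain a minimal light set of size $b$. Hence at least a $1/(m2^m)$ fraction of the $b$-subsets of $T$ are minimal light sets. Some $(b-1)$-set therefore lies in at least $(L-b+1)/(m2^m)\ge m$ of them. The union $S$ of $m-b+1$ of these sets has exactly $m$ elements.

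Let $I$ be a minimal light set. Since $\psi(\emptyset)=1$, we have $\psi(I')\le\psi(I)$ for all $I'\subseteq I$. Thus, for every $R\subseteq T$,
\[
\psi(R)\psi(I)\le\Gamma\psi(R\cap I)\psi(R\cup I)\le\Gamma\psi(I)\psi(R\cup I),
\]
and so $\psi(R)\le\Gamma\psi(R\cup I)$. Adding the at most $m$ sets that make up $S$ one at a time gives $\psi(R)\le\Gamma^m\psi(S)$ for all $R\subseteq S$. This says that $S$ is $\kappa$-spread.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $r$ is large in terms of $m$. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $m$. Let $K$ be a uniformly random ordered edge.

\medskip\noindent\emph{Step 1: choosing a scale.}
By Lemma~\ref{lem:ratios} and Markov's inequality, a given $L$-set fails to be regular for $K$ with probability at most $2\cdot4^L/\Gamma=1/16$. Call $K$ \emph{typical} if at least three quarters of the $L$-sets are regular for it. Then $K$ is typical with probability at least $3/4$.

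Let $\theta(K)$ be a median of $w_T(K)$ over all $L$-sets $T$. If $\PP(\theta(K)\le r^{-2m})\ge1/4$, then some $T$ has $\PP(w_T(K)\le r^{-2m})\ge1/8$. In that case Lemma~\ref{lem:ratios} gives $\beta\le8r^{-2m}$, and we are done.

Otherwise, with probability at least $1/2$, the edge $K$ is typical and $\theta(K)>r^{-2m}$. Since $\sum_{s\ge1}1/(4s^2)<1/2$, there is an integer $s\ge1$ such that, with $\theta\coloneqq2^sr^{-2m}$, the set
\[
\calK\coloneqq\{K\text{ typical}:\theta/2<\theta(K)\le\theta\}
\]
has probability at least $1/(4s^2)$. As $\theta(K)\le1$, we have $s\lesssim\log r$. Put
\[
\kappa\coloneqq(2\Gamma/\theta)^{1/m}=(2\Gamma)^{1/m}\,2^{-s/m}r^2 .
\]
For $K\in\calK$, at least a quarter of the $L$-sets $T$ are regular and satisfy $w_T(K)\ge\theta/2=\Gamma\kappa^{-m}$. By Lemma~\ref{lem:spread}, at least a $1/(4\binom Lm)$ fraction of the $m$-subsets of $[r]$ are $\kappa$-spread for $K$.

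\medskip\noindent\emph{Step 2: cores.}
Let $S$ be an $m$-set, and let $K,K'$ be ordered edges that agree outside $S$. For $J,J'\subseteq S$, call the pair $(J,J')$ \emph{$k$-blocked} if there is no set $R\subseteq[r]\setminus S$ with $|R|\le k$ such that
\[
\bigl(K_{-(S\cup R)},\,K_J,\,K'_{J'}\bigr)
\]
is a face.

The pair $(S,S)$ is $x$-blocked. Indeed, if such an $R$ existed, we could take $D=K_{-(S\cup R)}$ and $X=K_R$, and let $Y$ and $Z$ consist of $y$ entries of $K_S$ and $z$ entries of $K'_S$. The total length is $r-m+y+z=r+t$, so Lemma~\ref{lem:embed}(i) would give $F\to H$.

A \emph{core} of $(K,K',S)$ is a pair $(J,J')$ that minimizes $|J|+|J'|$ subject to being $(|J|+|J'|)G$-blocked. A core exists because $x\ge2mG$. Both of its parts are nonempty, because $K$ and $K'$ are faces.

Call $(K,K',S)$ \emph{good} if $K,K'\in\calK$, the set $S$ is $\kappa$-spread for both $K$ and $K'$, and some core satisfies $|J|\ge|J'|$. Choose $S$ uniformly at random, and let $K'$ be a resample of $K$ on $S$. By Step~1, with probability $\gtrsim s^{-2}$ we have $K\in\calK$ and $S$ is $\kappa$-spread for $K$. By the Cauchy--Schwarz inequality, this holds for both $K$ and $K'$ with probability $\gtrsim s^{-4}$. Interchanging $K$ and $K'$ preserves the distribution and interchanges the two parts of each core. So $(K,K',S)$ is good with probability $\gtrsim s^{-4}$.

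\medskip\noindent\emph{Step 3: several resamples.}
Given $K$, perform this experiment $M$ times independently, obtaining $(K^1,S_1),\dots,(K^M,S_M)$. Also choose an independent uniformly random $L$-set $T$. By Jensen's inequality, all the triples $(K,K^j,S_j)$ are good with probability $\gtrsim s^{-4M}$. In that case $K\in\calK$, so $w_T(K)\le\theta$ with conditional probability at least $1/2$.

The sets $S_1,\dots,S_M,T$ fail to be pairwise disjoint with probability $\lesssim1/r$. This is negligible compared with $s^{-4M}$, because $s\lesssim\log r$. Hence we can fix pairwise disjoint sets $S_1,\dots,S_M,T$, and then sets $J_j,J_j'\subseteq S_j$ with $|J_j|\ge|J_j'|\ge1$, so that the following event $\mathcal E$ has probability $\gtrsim s^{-4M}$:
\begin{quote}
$w_T(K)\le\theta$, and for every $j\in[M]$ the set $S_j$ is $\kappa$-spread for $K^j$ and $(J_j,J'_j)$ is a core of $(K,K^j,S_j)$.
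\end{quote}
Put $b_j\coloneqq|J'_j|$ and $u_j\coloneqq|J_j|+|J'_j|$, so that $u_j\ge2b_j$. Define
\[
Q\coloneqq\bigl(K_{-T},\,K^1_{J'_1},\dots,K^M_{J'_M}\bigr)\in V^N,
\qquad\text{where } N\coloneqq r-L+\sum_{j\in[M]}b_j .
\]
We keep the labels in $[r]\setminus T$ for the positions of $K_{-T}$. Let $\calQ$ be the set of values that $Q$ takes on $\mathcal E$. We estimate $\mu(\calQ)$ from both sides.

\begin{claim}\label{cl:large}
We have $\mu(\calQ)\gtrsim s^{-4M}\beta\,\theta^{-1}\prod_{j}\kappa^{-b_j}$.
\end{claim}

\begin{proof}
Fix $Q^0\in\calQ$. It determines $K_{-T}$, and hence $w_T(K)$, which is at most $\theta$. So $K_{-T}$ takes the prescribed value with probability at most $\theta n^L/(\beta n^r)$.

Fix any $K$ for which the event $\mathcal E\cap\{Q=Q^0\}$ is possible. For each $j$, the prescribed value of $K^j_{J'_j}$ is then attained by some resample for which $S_j$ is $\kappa$-spread. By \eqref{eq:resample}, this value has conditional probability at most $\Gamma^m(\kappa/n)^{b_j}$. The resamples are independent given $K$, so
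\[
\PP(\mathcal E\text{ and }Q=Q^0)\le\frac{\theta}{\beta}\,n^{-N}\prod_{j}\Gamma^m\kappa^{b_j}.
\]
Summing over $Q^0\in\calQ$ proves the claim.
\end{proof}

\begin{claim}\label{cl:small}
We have $\mu(\calQ)\lesssim\prod_jr^{-2b_j}$.
\end{claim}

\begin{proof}
For any $Q\in V^N$, let $\calR_j(Q)$ be the family of sets $R$ of at most $u_jG-L$ positions such that $Q_{-R}$ is a face. Let $U_j$ consist of $J_j$ together with the positions occupied by $K^j_{J'_j}$. The sets $U_j$ are pairwise disjoint, and $|U_j|=u_j$. We show that, on $\mathcal E$, the set $U_j$ is a minimal transversal of $\calR_j(Q)$.

Suppose that some $R\in\calR_j(Q)$ is disjoint from $U_j$. Put $R_0\coloneqq(R\cup T)\cap([r]\setminus S_j)$. Then $|R_0|\le u_jG$, and the face $Q_{-R}$ contains
\[
\bigl(K_{-(S_j\cup R_0)},\,K_{J_j},\,K^j_{J'_j}\bigr).
\]
This is impossible, since the core is $u_jG$-blocked. So $U_j$ is a transversal.

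Now let $v\in U_j$. By the minimality of the core, the pair obtained by deleting $v$ from it is not $(u_j-1)G$-blocked. So there is a set $R_0\subseteq[r]\setminus S_j$ with $|R_0|\le(u_j-1)G$ such that $K_{-(S_j\cup R_0)}$ and $Q_{U_j\setminus\{v\}}$ together form a face. Let $R$ be the set of positions of $Q$ that lie neither in $[r]\setminus(S_j\cup R_0)$ nor in $U_j\setminus\{v\}$. Then $Q_{-R}$ is a face, $R\cap U_j=\{v\}$, and
\[
|R|\le(u_j-1)G+m+Mm=u_jG-L .
\]
Thus $R\in\calR_j(Q)$, and $U_j\setminus\{v\}$ is not a transversal. So $U_j$ is minimal.

Consider all sequences $\mathbf U'=(U'_1,\dots,U'_M)$ of pairwise disjoint sets of positions with $|U'_j|=u_j$. There are $\gtrsim\prod_jr^{u_j}$ of them. Let $\calQ(\mathbf U')$ be the set of $Q\in V^N$ such that $U'_j$ is a minimal transversal of $\calR_j(Q)$ for every $j$. Being a face is invariant under permuting entries, so all the sets $\calQ(\mathbf U')$ have the same measure. One of them contains $\calQ$. By Lemma~\ref{lem:transversal}, each $Q$ lies in at most $(2mG)^{2mM}$ of them. Therefore $\mu(\calQ)\lesssim\prod_jr^{-u_j}\le\prod_jr^{-2b_j}$.
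\end{proof}

Since $1\le b_j\le m$, we have $(\kappa/r^2)^{b_j}\le2\Gamma\cdot2^{-s/m}$. The two claims now give
\[
\beta\lesssim s^{4M}\,\theta\prod_{j\in[M]}(\kappa/r^2)^{b_j}
\lesssim s^{8m}\cdot2^sr^{-2m}\cdot2^{-2s}
\lesssim r^{-2m},
\]
which completes the proof of Proposition~\ref{prop:main}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:all}}

This is a linear programming argument in the style of Delsarte \cite{Delsarte}. The bound is trivial if $r<6m^2$, so assume that $r\ge6m^2$. Put $l\coloneqq z-t$, so that $m=l+y$ and $l<y$.

Let $q_k\coloneqq\EE_\mu w_I^2$ for any $k$-set $I\subseteq[r]$. Consider the orthogonal decomposition $f=\sum_{J\subseteq[r]}f_J$ of Efron and Stein \cite{ES}, in which $f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. Let
\[
\omega_\ell\coloneqq\sum_{|J|=r-\ell}\EE_\mu f_J^2 .
\]
Then $\omega_\ell\ge0$, $\sum_\ell\omega_\ell=\beta$ and $\omega_r=\beta^2$. Since $w_I=\sum_{J\cap I=\emptyset}f_J$ and $f$ is symmetric, we have $q_k=\sum_\ell\omega_\ell\binom\ell k/\binom rk$. Consequently,
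\begin{equation}\label{eq:qk}
\binom rl\binom{r-l}{j}q_{l+j}=\sum_{\ell\ge l}\omega_\ell\binom\ell l\binom{\ell-l}{j}\qquad\text{for }0\le j\le y.
\end{equation}

Let $\phi\colon V^{r-l}\to[0,1]$ be the average of $f$ over its last $l$ coordinates. It is positive exactly on faces. Fix $W\in V^{r-l+y}$, and give each $y$-set $S$ of positions the weight $\phi(W_{-S})$.

No three sets $S_1,S_2,S_3$ of positive weight are pairwise disjoint. Otherwise Lemma~\ref{lem:embed}(i) would apply with $X=W_{S_1}$, $Y=W_{S_2}$, with $Z$ consisting of $z$ entries of $W_{S_3}$, and with $D=W_{-(S_1\cup S_2\cup S_3)}$. So the disjointness graph on the sets of positive weight is triangle-free. The Motzkin--Straus theorem \cite{MS} gives
\[
2\sum_{S\cap S'=\emptyset}\phi(W_{-S})\phi(W_{-S'})\le\sum_{S,S'}\phi(W_{-S})\phi(W_{-S'}),
\]
where both sums are over ordered pairs.

Now average over $W$. A pair with $|S\setminus S'|=j$ contributes $q_{l+j}$, and each $S$ has $\binom yj\binom{r-l}j$ such partners $S'$. Hence
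\[
2\binom{r-l}{y}q_{l+y}\le\sum_{j=0}^y\binom yj\binom{r-l}{j}q_{l+j}.
\]
By \eqref{eq:qk} and Vandermonde's identity, this becomes
\begin{equation}\label{eq:LP}
\sum_{\ell\ge l}\omega_\ell\,g(\ell)\le0,
\qquad\text{where }
g(\ell)\coloneqq\binom\ell l\left(2\binom{\ell-l}{y}-\binom{\ell-l+y}{y}\right).
\end{equation}

Write $u=\ell-l$. If $u\ge4y^2$, then
\[
\binom{u+y}y\Big/\binom uy\le\exp\left(\frac{y^2}{u-y+1}\right)\le e^{1/3}<\frac32,
\]
and so $g(\ell)\ge\frac12\binom\ell l\binom uy\ge0$. This applies to $\ell=r$, where it gives $g(r)\ge(r-m)^m/(2\,l!\,y!)$. If $u<4y^2$, then $\ell$ and $u+y$ are at most $5y^2$, so $g(\ell)\ge-(5y^2)^m/(l!\,y!)$.

Inserting these estimates into \eqref{eq:LP} gives $\frac12\beta^2(r-m)^m\le\beta(5y^2)^m$. Since $y\le m$ and $r-m\ge5r/6$, we obtain $\beta\le2(6m^2/r)^m$. \qed

\section{Constructions via checksums}\label{sec:constructions}

In each construction, $H$ is a largest colour class in a colouring of certain $r$-sets. We show that $H$ is $F$-hom-free and apply \eqref{eq:hom}. Checksum constructions for $H_3^r$ appear in \cite{Sidorenko,PYZ}.

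\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $V=[r^2]$, and let $H$ be a largest colour class of an $m$-checksum on the $r$-subsets of $V$. A random $r$-tuple has distinct entries with probability at least $1/2$, so $\beta(H)\ge\frac12(2r^2)^{-m}$.

Suppose that $F\to H$, and take $A_1,A_2,A_3,W$ from Lemma~\ref{lem:embed}(ii). The checksum forces $A_1=A_2$. Then $W\subseteq A_1$, which contradicts $|W|>r$.
\end{proof}

For the other two constructions, we apply the checksum to a smaller set of labels. Fix an integer $s\ge2$, and put
\[
q\coloneqq\lceil2r^{1+1/s}\rceil,\qquad h\coloneqq\lceil\log_2r\rceil,\qquad V\coloneqq[q]\times\{0,1\}^h .
\]
For $A\subseteq V$ and a \emph{cell} $p\in[q]$, let $A_p\coloneqq\{\xi:(p,\xi)\in A\}$. Call $A$ \emph{sparse} if $|A_p|\le s$ for all $p$. A random $r$-tuple has a repeated entry with probability at most $\binom r2/(q2^h)\le1/4$. It has more than $s$ entries in some cell with probability at most $\binom r{s+1}q^{-s}\le1/4$. So at least half of the $r$-tuples list sparse $r$-sets.

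Let $S\subseteq\{0,1\}^h$. A binary word $\sigma$ is \emph{branching} for $S$ if both $\sigma0$ and $\sigma1$ are prefixes of members of $S$. A nonempty $S$ has exactly $|S|-1$ branching words. Let $\Lambda(S)$ be the multiset containing $|\sigma|+1$ for each branching word $\sigma$, together with one $0$ if $S$ is nonempty. Then $|\Lambda(S)|=|S|$, and $\Lambda(S')\subseteq\Lambda(S)$ whenever $S'\subseteq S$.

Let $J(S)$ be the set of nonzero elements of $\Lambda(S)$. For any two distinct members of $S$, the first coordinate in which they differ belongs to $J(S)$. So restriction to $J(S)$ is injective on $S$. The \emph{pattern} of $S$ is the pair
\[
\bigl(J(S),\ \{\xi_{J(S)}:\xi\in S\}\bigr).
\]

Finally, let $\Lambda(A)$ be the multiset of all labels $(p,j)$ with $j\in\Lambda(A_p)$. There are $q(h+1)$ possible labels. For $r$-sets $A$ and $B$, both $\Lambda(A)$ and $\Lambda(B)$ have size $r$ and contain $\Lambda(A\cap B)$. Therefore
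\begin{equation}\label{eq:lipschitz}
|\Lambda(A)\setminus\Lambda(B)|\le|A\setminus B| .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Take $s=2$. Colour each sparse $r$-set $A$ by an $m'$-checksum of $\Lambda(A)$, and let $H$ be a largest colour class. Then
\[
\beta(H)\ge\tfrac12\bigl(2q(h+1)\bigr)^{-m'}\ge\tfrac12\bigl(18r^{3/2}\log_2r\bigr)^{-m'}.
\]

Suppose that $F\to H$, and take $A_1,A_2,A_3,W$ from Lemma~\ref{lem:embed}(ii). By \eqref{eq:lipschitz}, we have $\Lambda(A_1)=\Lambda(A_2)=\Lambda(A_3)$. For a set $S$ with $|S|\le2$, the multiset $\Lambda(S)$ determines the pattern. So in each cell $p$ the three edges have the same pattern. Write $J_p$ for its set of coordinates.

The map $(p,\xi)\mapsto(p,\xi_{J_p})$ sends $A_1$, $A_2$ and $A_3$ bijectively onto the same $r$-set. Any two vertices of $W$ lie in a common $A_i$, so this map is injective on $W$. This contradicts $|W|>r$.
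\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bound is part of Theorem~\ref{thm:all}. For the lower bound, fix $s$. Sets of size at most $s$ have $O_s(h^s)$ possible patterns. Colour each sparse $r$-set $A$ by two $2$-checksums: one of $\Lambda(A)$, and one of the multiset of the patterns of $A_1,\dots,A_q$. A largest colour class $H$ satisfies $\beta(H)\ge r^{-2-2/s-o(1)}$. Since $s$ is arbitrary, it suffices to show that $H$ is $T^r_{2,r-2,r-2,r-4}$-hom-free.

A homomorphism would give an $(r+2)$-set $W$ and pairwise disjoint pairs $X,Y,Z\subseteq W$ such that $W\setminus X$, $W\setminus Y$ and $W\setminus Z$ are edges. By \eqref{eq:lipschitz}, these edges have the same multiset $\Lambda$. In particular, $|X_p|=|Y_p|=|Z_p|$ for every cell $p$. Call $p$ \emph{active} if this size is positive. There are one or two active cells, and the three edges coincide in all other cells.

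The second checksum now shows that the three edges have the same multiset of patterns on the active cells. This multiset has at most two elements. So in an active cell $p$, two of the three edges have the same pattern, say $W\setminus X$ and $W\setminus Y$. Put
\[
J\coloneqq J(W_p\setminus X_p)=J(W_p\setminus Y_p)=J(W_p\setminus Z_p).
\]
Restriction to $J$ maps $W_p\setminus X_p$ and $W_p\setminus Y_p$ injectively onto the same set. Hence some $\xi\in X_p$ and $\eta\in Y_p$ agree on $J$. But $\xi$ and $\eta$ are distinct members of $W_p\setminus Z_p$, so they differ on $J$, a contradiction.
\end{proof}

\section{Concluding remarks}

$\bullet$ For $m=1$, the order of magnitude is now known for every shape. It is $1/r$ for $H_3^r$ by \cite{PYZ}, and $r^{-2}$ for all other shapes by Theorem~\ref{thm:t1}. For each $m\ge2$, finitely many shapes remain whose order we have not determined. In particular, we do not know the exponent of $\pi(T^r_{i,r-i,r-i,r-2i})$ for any $i\ge3$. All our results are consistent with
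\[
\pi(F)=r^{-\min\{2m,\,m'\}+o(1)}\qquad\text{for fixed }m,
\]
but we have neither proved nor disproved this formula.

$\bullet$ The exponential threshold for $m'$ in Theorem~\ref{thm:main} comes only from the value of $L$ in Lemma~\ref{lem:spread}. By Theorem~\ref{thm:all}, the threshold cannot be lowered below $4m/3$. By Theorem~\ref{thm:t1}, the threshold $2m$ suffices when $z=1$. It would be interesting to know whether a linear threshold suffices for all shapes.

\end{document}
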